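# Eccentricity evolution of drifting binaries: when dynamical friction circularizes the orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersonic dynamical friction is expected to make a binary eccentric until gravitational-wave emission takes over. The analytic results behind this picture hold the center of mass at rest in the medium, although unequal-mass binaries recoil. Here we include the recoil, within the adiabatic approximation and for a broad class of local drag laws. We find that: i) in Newtonian dynamics, a drag coefficient that decreases with speed drives a binary released at rest to $e=1$, for every mass ratio and every nonzero initial eccentricity. The early growth exponent has a closed form. ii) Relativistic precession can reverse this conclusion. For any two unequal masses there is then an attracting, self-propelled state in which the heavier body stops in the gas once per orbit. In this state friction *circularizes* the orbit, and the mean eccentricity passed on to the radiation-driven inspiral is at most $\exp(-\kappa\mathcal M^2/\ln\mathcal M)$, where $\mathcal M$ is the orbital Mach number of the heavier body. iii) A small drift grows towards this state for mass ratios above $2.15$, and outgrows the eccentricity above $8.02$. For GW190521-like parameters, the effect operates as the source enters the LISA band.

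## I. Introduction

The eccentricity of a compact binary records the medium in which it evolved. Gravitational waves (GWs) remove eccentricity [1]. Cardoso, Macedo and Vicente [2] showed that dynamical friction (DF) adds it. For equal masses and small eccentricity $e$, they found $e\propto a^{-3/2}$ above a critical semi-major axis and $e\propto a^{19/12}$ below it. Their Newtonian integrations for mass ratios up to 2 showed faster growth for asymmetric binaries, and they concluded that large mass ratios favor high eccentricity.

This picture has since been extended in two directions. For motion about a fixed center, criteria for eccentricity growth are known for power-law drag forces and density profiles [3–5] (see also [6]). For gaseous media, the linear wake has been computed on prescribed Keplerian orbits [7–9]. Most recently, Cao and Chen [9] found that strictly supersonic motion increases the eccentricity for any mass ratio when the Coulomb logarithm is large, with the medium at rest in the center-of-mass (CM) frame.

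However, an asymmetric binary does not stay at rest. Cardoso and Macedo [10] found numerically that DF accelerates the CM to hundreds of km/s. Tomaselli and Spieksma [11] found self-acceleration in stellar backgrounds, again accompanied by eccentricity growth. In the model of Ref. [2], the drift evolves at least as fast as the orbit, so it feeds back on the eccentricity at leading order. Periastron precession also matters, because it outpaces the drag long before GW emission does.

Our purpose is to treat both effects analytically. Without precession, we prove the eccentricity growth of Ref. [2] for all mass ratios and eccentricities. With precession, we prove that it is reversed for an open set of binaries at every unequal mass ratio. The proofs concern the orbit-averaged equations and are given in the Appendices.

## II. Drifting binaries in constant-density environments

Consider constant masses $m_1\ge m_2$, and define
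$$
M=m_1+m_2,\quad x_i=\frac{m_i}{M},\quad q=\frac{m_1}{m_2}\ge1,\quad \eta=x_1x_2,\quad v_0=\sqrt{\frac{GM}{a}} .
$$
Let $\mathbf r=\mathbf r_2-\mathbf r_1$, $\mathbf v=\dot{\mathbf r}$ and $h=|\mathbf r\times\mathbf v|$. The CM velocity $\mathbf V$ relative to the gas is taken to lie in the orbital plane, which is automatic for a binary released at rest. The bodies move through the gas with velocities $\mathbf v_1=\mathbf V-x_2\mathbf v$ and $\mathbf v_2=\mathbf V+x_1\mathbf v$, and
$$
\dot{\mathbf v}=-\frac{GM}{r^3}\mathbf r+\gamma_1\mathbf v_1-\gamma_2\mathbf v_2,\qquad
\dot{\mathbf V}=-x_1\gamma_1\mathbf v_1-x_2\gamma_2\mathbf v_2 . \tag{1}
$$
For density $\rho$, sound speed $c_s$ and Coulomb logarithm $\lambda$, we take
$$
\gamma_i=\frac{4\pi G^2\rho\lambda\, m_i}{(v_i^2+c_s^2)^{3/2}}\,I(v_i/c_s). \tag{2}
$$
Here $I(z)$ is any positive function that is smooth in $z^2$, smooth in $z^{-2}$ at infinity, and satisfies $I(\infty)=1$. For $v_i\gg c_s$ this is the DF law of Ref. [2]. The class includes $I=1$, Chandrasekhar's formula [12], and Ostriker's formula [13] with its sonic peak smoothed.

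It is convenient to introduce a drag rate and the orbital Mach number of the primary,
$$
\Gamma=\frac{4\pi G^2\rho\lambda\, m_1}{x_2^2v_0^3},\qquad \mathcal M=\frac{x_2v_0}{c_s}.
$$
At small $e$, the relativistic precession rate [14] is $3v_0^3/(ac^2)=(a_p/a)^4\,\Gamma$. GW emission increases $\ln v_0$ at the rate $\zeta\Gamma$, with $\zeta=(a_c/a)^{11/2}$. Writing $\tilde\rho=G^3M^2\rho/c^6$, the two scales are
$$
a_p=\frac{GM}{c^2}\left(\frac{3x_2^2}{4\pi\lambda\tilde\rho\, x_1}\right)^{1/4},\qquad
a_c=\frac{GM}{c^2}\left(\frac{8x_2^3}{5\pi\lambda\tilde\rho}\right)^{2/11}. \tag{3}
$$
The scale $a_c$ plays the role of the critical distance of Ref. [2]. Since $a_p/a_c\propto\tilde\rho^{-3/44}$ is large, the friction-dominated stage has two parts. For $a\gg a_p$ the apsidal line is fixed, and for $a_c\lesssim a\ll a_p$ it rotates rapidly.

## III. Eccentricity evolution of wide binaries

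### A. Arbitrary mass ratio and eccentricity

We first average Eqs. (1) over a Keplerian orbit, neglecting precession and GWs. If $\mathbf V=0$ initially, reflection symmetry keeps the apsidal line fixed and $\mathbf V$ perpendicular to it. Let $GMW/h$ be the component of $\mathbf V$ along the relative velocity at apastron, and define
$$
b_1=e+\frac{W}{x_2},\qquad b_2=e-\frac{W}{x_1},\qquad Z=\frac{[1-\min(b_1,b_2)]^2}{1-e}. \tag{4}
$$

**Result 1.** *Assume $d\gamma_i/dv_i<0$ for $v_i>0$. Take any mass ratio, any initial Mach number, $0<e_0<1$ and $\mathbf V(0)=0$. Then $Z$ decreases strictly,*
$$
e(t)\ge 1-Z(t)>e_0\qquad(t>0),
$$
*and $e\to1$ at the end of the averaged evolution, which may take finite or infinite time.*

The proof is in Appendix A. The hypothesis holds for $I=1$ and for Chandrasekhar's formula. Thus, in Newtonian dynamics, recoil never halts the approach to $e=1$. This explains the extreme eccentricities seen in the integrations of Ref. [10].

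### B. Low-eccentricity orbits

For $\mathcal M\gg1$ and small $e$ and $W$, the averaged equations reduce to $\dot a=-2\gamma_ra$ and
$$
\dot e=3\gamma_re+\tfrac32(\gamma_1-\gamma_2)W,\qquad
\dot W=\tfrac32\eta(\gamma_1-\gamma_2)e+\left(\tfrac g2-1\right)\gamma_rW. \tag{5}
$$
The $\gamma_i$ are evaluated on the circular orbit, so that $\gamma_1/\gamma_2=q^4$, and
$$
\gamma_r=x_2\gamma_1+x_1\gamma_2,\qquad g=\frac{x_1\gamma_1+x_2\gamma_2}{\gamma_r}=\frac{q^5+1}{q(q^3+1)} .
$$
The larger eigenvalue of (5) gives $e\propto a^{-s}$, with
$$
s=\frac12+\frac g8+\sqrt{\left(1-\frac g8\right)^2+\frac{9(q^4-1)^2}{16\,q\,(q^3+1)^2}} . \tag{6}
$$
For $q=1,\ 1.5,\ 2,\ 10$ we obtain $s=1.5,\ 1.68,\ 1.90,\ 4.13$. Holding the CM at rest would give $s=3/2$ for all $q$. Recoil therefore accounts for a steepening with mass ratio, as seen numerically in Ref. [2].

## IV. Eccentricity evolution of precessing binaries: friction and GWs

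### A. Averaging over the precession

For $a\ll a_p$ we average also over the orientation of the apsidal line, and drop the other conservative post-Newtonian corrections. Let $u$ be the eccentric anomaly, and set
$$
X=e\cos u,\qquad \nu=\frac{v}{v_0}=\sqrt{\frac{1+X}{1-X}},\qquad y=\frac{V}{x_2v_0}.
$$
The time average is $\langle\cdot\rangle=\oint(1-X)(\cdot)\,du/2\pi$. At fixed $u$, the angle $\theta$ between $\mathbf v$ and $\mathbf V$ is now uniformly distributed. The primary has speed $x_2v_0w$, where $w^2=\nu^2+y^2-2\nu y\cos\theta$. Define
$$
p(w)=\frac{I(\mathcal Mw)}{(w^2+\mathcal M^{-2})^{3/2}},
$$
$$
\mathcal F(\nu,y)=\oint\frac{d\theta}{2\pi}\,p\,(\nu-y\cos\theta),\qquad
\mathcal A(\nu,y)=\oint\frac{d\theta}{2\pi}\,p\,(\nu\cos\theta-y). \tag{7}
$$
Components odd in $\theta$ cancel in Eqs. (1). What remains is a relative deceleration $\Gamma v_0F$ along $\mathbf v$ and a CM acceleration $\Gamma x_1v_0A$ along $\mathbf V$, where
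$$
F=\mathcal F(\nu,y)+q^{-1}\mathcal F(q\nu,y),\qquad A=\mathcal A(\nu,y)+q^{-2}\mathcal A(q\nu,y).
$$
The second terms come from the secondary.

A tangential acceleration $f$ gives $\dot e=2(e+\cos\varphi)f/v$, where $\varphi$ is the true anomaly and $(e+\cos\varphi)(1-X)=(1-e^2)\cos u$. We integrate by parts in $u$ and add the GW terms of Ref. [1]. With a prime denoting $\Gamma^{-1}d/dt$,
$$
\begin{aligned}
\frac{v_0'}{v_0}&=\langle\nu F\rangle+\zeta f_1,\qquad\qquad y'=q\langle A\rangle-y\frac{v_0'}{v_0},\\
\frac{e'}{e}&=-2(1-e^2)\oint\frac{du}{2\pi}\,\sin^2u\;\partial_X\!\left(\frac F\nu\right)-\frac{19}{6}\zeta f_2 ,
\end{aligned} \tag{8}
$$
where
$$
f_1=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}},\qquad f_2=\frac{1+\frac{121}{304}e^2}{(1-e^2)^{5/2}} .
$$
The system is closed by $\mathcal M\propto v_0$ and $\zeta\propto v_0^{11}$. For $y=0$, $e\ll1$ and $\mathcal M\gg1$, it reproduces the slopes $-3/2$ and $19/12$ of Ref. [2].

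### B. The locked state

At $e=0$ and $y=1$, the drift equals the orbital speed of the primary. The primary then follows a cycloid and comes to rest in the gas once per orbit. We call this the *locked state*. Let $\mathcal M_c$ be the value of $\mathcal M$ at $a=a_c$.

**Result 2.** *For every $q>1$ and every drag law (2), there are constants $\epsilon,\kappa>0$, depending only on $q$ and $I$, with the following property. Suppose that a solution of Eqs. (8) satisfies, at some time,*
$$
e\le\epsilon,\qquad |y-1|\le\epsilon,\qquad \mathcal M\ge1/\epsilon,\qquad a\ge a_c . \tag{9}
$$
*Then, from the moment $a$ reaches $a_c/2$ until coalescence,*
$$
e\le\exp\left(-\kappa\,\frac{\mathcal M_c^2}{\ln\mathcal M_c}\right). \tag{10}
$$

The proof is in Appendix B. The size of the basin in $(e,y)$ does not shrink as the Mach number grows, and it does not depend on the density.

The mechanism can be pictured as follows. The drag coefficient peaks sharply when the primary nearly stops, and this happens at a fixed direction in space. Precession carries periastron and apastron alternately through that direction. At periastron the orbital speed of the primary exceeds $V$, so friction brakes the orbit. At apastron it falls short of $V$, so friction pushes the orbit forward. Both impulses reduce $e$. Without precession the stop can remain at apastron, and this alternation is absent.

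At $y=1$, for $e\to0$, $\zeta\lesssim1$ and large $\mathcal M$, Appendix B gives
$$
\frac{\dot e}{e}\simeq-\frac{\bar I}{\pi}\mathcal M^2\,\Gamma,\qquad \bar I=\int_0^\infty\frac{I(z)\,dz}{(1+z^2)^{3/2}} . \tag{11}
$$
The same binary at rest has $\dot e/e=+3(1+q^{-3})\Gamma$. The drift reverses the sign of the rate and increases its magnitude by a factor proportional to $\mathcal M^2$. Averaging over the precession requires it to outpace the response of both $e$ and $y$, for which $q\mathcal M^2\ll(a_p/a)^4$ suffices.

We have not optimized $\epsilon$ and $\kappa$, but the damping does not need extreme Mach numbers. Take $I=1$, $q\ge5$ and $\mathcal M\ge10$. We show in Appendix B that, while $a\ge a_c$, a circular binary cannot leave the strip
$$
x_2v_0-c_s/2\le V\le x_2v_0 . \tag{12}
$$
Within the strip, to linear order in $e$, we have $\dot e/e\le-0.07\,\mathcal M^2\Gamma$.

### C. Self-propulsion and critical mass ratios

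A binary can reach the locked state on its own. For $e,y,\zeta\ll1$ and $\mathcal M\gg1$, precession removes the cross terms in (5), leaving
$$
e\propto a^{-3/2},\qquad y\propto a^{-(g-2)/4}.
$$
The drift is unstable when $g>2$, and it outgrows the eccentricity when $g>8$. In terms of $t=q+1/q$ we have $g=t-1/(t-1)$, which increases with $q$. The two thresholds are therefore
$$
q_1+\frac1{q_1}=\frac{3+\sqrt5}{2},\qquad q_2+\frac1{q_2}=\frac{9+\sqrt{53}}{2}, \tag{13}
$$
that is, $q_1\simeq2.15$ and $q_2\simeq8.02$. The instability does not saturate before locking.

**Result 3.** *Let $q>q_1$. For initial data $(a_0,e_0,y_0)$ with $0<y_0<1$, define $a_L=a_0\,y_0^{4/(g-2)}$. There is $\epsilon_*>0$, depending only on $q$ and $I$, such that if*
$$
e_0\left(\frac{a_0}{a_L}\right)^{3/2}\le\epsilon_*,\qquad \frac{a_c}{a_L}\le\epsilon_*,\qquad \mathcal M(a_0)\ge\frac1{\epsilon_*}, \tag{14}
$$
*then the solution of Eqs. (8) enters the region (9) at a separation of order $a_L$. Hence (10) holds.*

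The proof is in Appendix C. For $q>q_2$, the first condition holds for every sufficiently small drift with $e_0\le y_0$.

The Newtonian stage supplies such a drift, at least in linear theory. By rotational symmetry, Eqs. (5) also hold for vectors $\mathbf e$ and $\mathbf W$, and precession only rotates $\mathbf e$. For any precession rate, the cross terms cancel in
$$
\frac{d}{dt}\left(W^2-\eta e^2\right)=\gamma_r\left[(g-2)W^2-6\eta e^2\right].
$$
For $g>8$, the growing Newtonian mode has $W^2>\eta e^2$, or equivalently $y>\sqrt q\,e$. The identity shows that this inequality survives the passage through $a\sim a_p$, as long as the linear approximation holds.

### D. GW190521-like sources

Take $M=100M_\odot$, $\rho=10^{-10}\,{\rm g\,cm^{-3}}$ and $\lambda=20$, as in Ref. [2]. Take also $q=10$, in the range of one proposed interpretation of GW190521 [15]. Equation (3) gives $a_p\simeq9\times10^4\,GM/c^2$ and $a_c\simeq3\times10^3\,GM/c^2$. The latter corresponds to a GW frequency of about 4 mHz.

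A small drift grows as $y\propto a^{-2.0}$, and a locked binary reaches $a_c$ moving at about 500 km/s. For $c_s=20$ km/s, $\mathcal M$ rises from 14 at $a=10^4\,GM/c^2$ to 25 at $a_c$. Over this range $q\mathcal M^2(a/a_p)^4$ falls from 0.3 to below 0.01, and the conditions stated for the strip (12) are met.

## V. Discussion

We studied binaries that are free to recoil under dynamical friction. In Newtonian dynamics, the eccentricity growth of Ref. [2] holds for all mass ratios and continues to $e=1$. At smaller separations, drift and precession together create an attractor on which friction and GWs both circularize the orbit. An asymmetric binary that hardens well outside $a_p$ becomes very eccentric, while one that is still nearly circular inside $a_p$ can lose its eccentricity. In this model, a circular LISA source is therefore compatible with a dense environment. There is no conflict with Ref. [9], where the CM is at rest and both bodies remain supersonic.

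The results have three main limitations.

First, they rest on the local drag model of Refs. [2,10]. Results 2 and 3 are insensitive to the form of the transonic transition, but they neglect wake memory and the companion's wake. The accretion radius of a bound component is not small compared with the separation, and the local formula is known to be inadequate for hard binaries in stellar backgrounds [11]. Whether locking survives in full hydrodynamics is an open question. Testing it requires a free CM and a precessing orbit.

Second, the masses are constant. Accretion at the full Bondi rate would peak when the primary stops, and we do not cover that case.

Third, the bound (10) concerns the mean eccentricity in first-order averaging. The osculating eccentricity also has a forced part, of order $(a/a_p)^4$ up to a logarithm. We treated the transition $a\sim a_p$ only linearly, and we make no claim about binaries that enter the precessing stage with large eccentricity.

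## Appendix A: Wide binaries

### 1. Averaged equations

Let $\chi=-\cos\varphi$, so that $\langle\chi\rangle=e$. Let $\hat{\mathbf n}$ be the direction of $\mathbf v$ at periastron. Since $\mathbf v=(GM/h)(\hat{\boldsymbol\varphi}+e\hat{\mathbf n})$,
$$
\mathbf v_1=-x_2\frac{GM}{h}(\hat{\boldsymbol\varphi}+b_1\hat{\mathbf n}),\qquad
\mathbf v_2=x_1\frac{GM}{h}(\hat{\boldsymbol\varphi}+b_2\hat{\mathbf n}).
$$
Thus $v_i^2\propto1+b_i^2-2b_i\chi$. Put $\alpha_1=x_2\gamma_1$ and $\alpha_2=x_1\gamma_2$. The relative perturbing acceleration is $\mathbf f=-(GM/h)\sum_i\alpha_i(\hat{\boldsymbol\varphi}+b_i\hat{\mathbf n})$.

The Gauss equations [14] are $\dot h=rf_\varphi$ and $\dot e=(h/GM)[f_r\sin\varphi+f_\varphi(\cos\varphi+\cos u)]$, with $\cos u=(e-\chi)/(1-e\chi)$. Together with (1), they give
$$
\begin{aligned}
\dot e&=\sum_i\left[2N_i+(b_i-e)S_i\right],\qquad
\frac{\dot h}{h}=-\sum_i\left\langle\alpha_i\frac{1-b_i\chi}{1-e\chi}\right\rangle,\\
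\dot W&=x_1N_1-x_2N_2+W\frac{\dot h}{h},
\end{aligned} \tag{A1}
$$
where
$$
N_i=\langle\alpha_i(\chi-b_i)\rangle,\qquad S_i=\left\langle\alpha_i\frac{1-\chi^2}{1-e\chi}\right\rangle,\qquad 0\le S_i\le2\langle\alpha_i\rangle .
$$
In the linear supersonic limit, $\alpha_i\to\alpha_i(1+3b_i\chi)$. Then $N_i=\alpha_i(e+b_i/2)$ and $S_i=\alpha_i/2$, which yields (5).

Write $\delta=1-e$. The apastron distance $r_a=h^2/(GM\delta)$ obeys
$$
H\equiv-\frac{\dot r_a}{r_a}=\sum_i\left\langle\alpha_i\,\frac{(1-\chi)\left[2\delta+(e+b_i)(1-\chi)\right]}{\delta\,(1-e\chi)}\right\rangle. \tag{A2}
$$

### 2. Monotonicity

Let $b=\min(b_1,b_2)\le e$. By (4), $1-e\le1-b\le Z$. As long as $Z<1$, both $b_i$ are positive, and so is $H$.

Suppose $W\ge0$ and put $\omega=e-b=W/x_1$, so that $Z=(\delta+\omega)^2/\delta$. Using (A1) and $-\dot h/h=H/2+\dot e/(2\delta)$,
$$
-(\delta+\omega)\frac{\dot Z}{Z}=\left(1-\frac\omega\delta\right)\dot e-2\dot\omega
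=\omega H+\frac{2N_2}{x_1}+(b_1-e)S_1-\omega S_2 .
$$
Now $N_2={\rm Cov}(\alpha_2,\chi)+\omega\langle\alpha_2\rangle$, where the covariance refers to the time average. Since $b_1\ge e$ and $S_2\le2\langle\alpha_2\rangle$,
$$
-\frac{\dot Z}{Z}\ge\frac{\omega H+2\,{\rm Cov}(\alpha_2,\chi)}{\delta+\omega}. \tag{A3}
$$
For $b_2>0$, the speed $v_2$ decreases with $\chi$. Hence $\alpha_2$ increases with $\chi$, and the covariance is strictly positive.

We did not use $m_1\ge m_2$, so the case $W\le0$ follows by exchanging the labels. At $W=0$, both branches of $Z$ decrease. Since $Z(0)=1-e_0<1$, it follows that $Z$ decreases strictly and that $e\ge b\ge1-Z>e_0$.

### 3. The final eccentricity

If $Z\to0$, then $e\to1$. Suppose instead that $Z\ge Z_\infty>0$. In this subsection, constants may depend on the solution. Note that $v_0\ge\sqrt{GM/r_a(0)}$. We claim that $-\dot Z/Z\ge H/C$.

If $|W|\ge x_2\delta/2$, the claim follows from (A3), because $\omega\ge|W|$.

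Otherwise $|b_i-e|\le\delta/2$ for both bodies. Then $\delta\ge4Z_\infty/9$ and $e_0\le b_i\le1-\delta/2$, so both speeds are comparable to $v_0$ along the whole orbit. Hence $H\le Cv_0^{-3}$. At speeds bounded away from zero, our hypotheses give $-v\,d\gamma_i/dv\ge v^{-3}/C$, so $d\alpha_i/d\chi\ge v_0^{-3}/C$. The variance of $\chi$ is bounded below, because $e$ is bounded away from 1. The covariance in (A3) is therefore at least $v_0^{-3}/C$, which proves the claim.

Integrating the claim shows that $r_a$ is bounded below, so $v_0$ is bounded above. Also $|W|\le\omega\le\sqrt{Z\delta}$, which gives $V\le v_0$. On the arc $\pi/2\le u\le2\pi/3$, both speeds are then at most $2v_0$, and
$$
\frac{1-\chi}{1-e\chi}=\frac{1+\cos u}{1+e}\ge\frac14 .
$$
By (A2), $H$ is bounded below by a positive constant. Since $r_a$ is bounded below, the solution has a finite lifetime, and it must leave every compact subset of $\{h>0,\ 0<e<1,\ W\in\mathbb R\}$. But $r_a$ is bounded on both sides, $e\ge e_0$ and $|W|\le1$. The only possibility is $e\to1$. This proves Result 1.

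## Appendix B: The locked state

Put $\sigma=1/\mathcal M$. Constants now depend only on $q$ and $I$, and $\asymp$ denotes equality up to such constants. Unless stated otherwise, we work in a small fixed neighborhood of $e=0$, $y=1$, $\sigma=0$.

### 1. Drag near the stop

Let $d=\nu-y$ and $R^2=d^2+\sigma^2$. Equations (7) can be written exactly as
$$
\mathcal F=dP+yL,\qquad \mathcal A=dP-\nu L,\qquad
P=\oint\frac{d\theta}{2\pi}\,p,\qquad L=\oint\frac{d\theta}{2\pi}\,p\,(1-\cos\theta).
$$
For $|\theta|\le\pi$ we have $w^2+\sigma^2\asymp R^2+\theta^2$ and $|\partial_\nu w|\le1$. The assumptions on $I$ give $p\asymp(w^2+\sigma^2)^{-3/2}$ and $|dp/dw|\le C(w^2+\sigma^2)^{-2}$. Integrating over $\theta$,
$$
P\asymp R^{-2},\qquad |\partial_\nu P|\le CR^{-3},\qquad 0\le L\le C\ln\frac1R,\qquad |\partial_\nu L|\le\frac CR .
$$
The terms due to the secondary are bounded, together with their derivatives, because $q\nu-y$ is bounded away from zero. Using also $\nu\mathcal F-y\mathcal A=\oint pw^2\,d\theta/2\pi$, we obtain
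$$
F,\,A=dP+O\!\left(\ln\frac1R\right),\qquad 0\le\nu F-yA\le C\ln\frac1R . \tag{B1}
$$
The lower bound in (B1) holds everywhere.

For $|d|\le\sigma$, the same estimates give
$$
\partial_\nu(F/\nu)=P/\nu+O\left(|d|\sigma^{-3}+\sigma^{-1}\right). \tag{B2}
$$
At $\nu=y=1$, the substitution $\theta=\sigma z$ gives $P\simeq\bar I/(\pi\sigma^2)$. Inserting this in (8) proves (11).

### 2. A Lyapunov function

The binding energy, including the CM motion, is proportional to $B=v_0^2-V^2/\eta=v_0^2(1-y^2/q)$. The averaged forces give
$$
\frac{B'}{B}=\frac{2q\left[\langle\nu F-yA\rangle+\zeta f_1\right]}{q-y^2},\qquad
\frac{V'}{V}=\frac{q\langle A\rangle}{y},\qquad
\frac{h'}{h}=-\left\langle\frac F\nu\right\rangle-\zeta\left[1+O(e^2)\right]. \tag{B3}
$$
Define
$$
Q=-\frac12\ln(1-e^2)-\frac1q\ln y-\frac{q-1}{2q}\ln\frac{q-y^2}{q-1}.
$$
Near the locked state, $Q\simeq e^2/2+(y-1)^2/(q-1)$. Since $q>1$, this gives $\xi\equiv\sqrt Q\asymp e+|y-1|$.

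Up to an additive constant, $Q=-\ln\left[hV^{1/q}B^{(q-1)/(2q)}\right]$. With $k=(q-1)/(q-y^2)$, Eqs. (B3) therefore give
$$
Q'=\left\langle\left(\frac1\nu-k\nu\right)F-\left(\frac1y-ky\right)A\right\rangle+O(\xi\zeta).
$$
Both coefficients in parentheses are $O(\xi)$, and their difference is exactly $-d\,[k+1/(\nu y)]$. By (B1),
$$
Q'=-\left\langle\left(k+\frac1{\nu y}\right)d^2P\right\rangle+O\!\left(\xi\left\langle\ln\frac1R\right\rangle+\xi\zeta\right).
$$
The singular part of the drag thus has a definite sign.

To estimate the averages, let $Y=(y^2-1)/(y^2+1)$, so that $|d|\asymp|e\cos u-Y|$. On at least a third of the range of $u$ we have $|e\cos u-Y|\ge e/2+|Y|$. Hence $\langle d^2P\rangle\ge C^{-1}\xi^2/(\xi^2+\sigma^2)$.

The mean of $\ln|e\cos u-Y|$ over $u$ is $\ln(e/2)$ if $|Y|\le e$, and $\ln[(|Y|+\sqrt{Y^2-e^2})/2]$ otherwise. Together with $R\ge\max(|d|,\sigma)$, this gives
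$$
\left\langle\ln\frac1R\right\rangle\le C\min\left(\ln\frac1\xi,\ \ln\mathcal M\right). \tag{B4}
$$
We conclude that, uniformly in $\sigma$,
$$
Q'\le-C_1\frac{\xi^2}{\xi^2+\sigma^2}+C_2\,\xi\left(\ln\frac1\xi+\zeta\right). \tag{B5}
$$
Finally, $|d|\le C\xi$. By (8) and (B2), we can fix a small $\beta>0$ such that, for small $\sigma$,
$$
e'/e\le-C_3\mathcal M^2\qquad\text{whenever }\xi\le2\beta\sigma. \tag{B6}
$$

### 3. Evolution to coalescence

The speed $v_0$ need not be monotonic, but $\tilde v=\sqrt{qB/(q-1)}=v_0[1+O(\xi)]$ is. In the first two steps below, we evaluate $\mathcal M$, $\sigma$ and $\zeta$ with $\tilde v$ in place of $v_0$. This changes them only by factors $1+O(\xi)$. By (B1) and (B3),
$$
\frac{\zeta}{C}\le\frac{\tilde v'}{\tilde v}\le C\left(\left\langle\ln\frac1R\right\rangle+\zeta\right). \tag{B7}
$$
With $\beta$ fixed, we now take $\epsilon$ small.

*Locking.* Initially $Q\le C\epsilon^2$ and $\zeta\le1+O(\epsilon)$. While $\xi\ge\beta\sigma$ and $\zeta\le2$, (B5) gives $Q'\le-C_4<0$. By (B4) and (B7), $\ln\tilde v$ grows during this stage by at most
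$$
C\int_0^{C\epsilon^2}\ln(1/Q)\,dQ,
$$
which tends to zero with $\epsilon$. The solution therefore reaches $\xi\le\beta\sigma$ before $\zeta=2$.

*Damping.* On the boundary $\xi=\beta\sigma$, and for $\zeta\le\mathcal M^{1/2}$, Eqs. (B5) and (B7) give
$$
(Q-\beta^2\sigma^2)'\le-C_5+C\mathcal M^{-1/2}<0 .
$$
Thus $\xi\le\beta\sigma$, and (B6) applies, until $\zeta=\mathcal M^{1/2}$. This stage contains the interval $2\le\zeta\le3$, on which $\mathcal M\asymp\mathcal M_c$. By (B4) and (B7), that interval has duration $\int\Gamma\,dt\ge1/(C\ln\mathcal M_c)$. From $\zeta=3$ to the end of the stage, therefore,
$$
e\le\exp\left(-2\kappa\mathcal M_c^2/\ln\mathcal M_c\right) \tag{B8}
$$
for some $\kappa>0$. The value $\zeta=3$ is reached before $a=a_c/2$.

*Release.* GW emission can later break the lock, and we must bound the regrowth of $e$. We return to the original definitions of $\mathcal M$ and $\zeta$, and allow any $y$. Let $v_c=v_0(a_c)$. Since $\zeta=(\mathcal M/\mathcal M_c)^{11}$, the previous stage ends at $B=B_*\asymp v_c^2\mathcal M_c^{2/21}$.

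For $e\le1/2$, the inequality $w\ge\nu|\sin\theta|$ gives $|F|+|\partial_\nu F|\le C\mathcal M^2$. Hence $e'/e\le C\mathcal M_c^2v_0^2/v_c^2$. On the other hand, (B3) and $v_0^2\ge B$ give
$$
B'\ge2v_0^2\zeta\ge2v_0^2\,(B/v_c^2)^{11/2}.
$$
The total later increase of $\ln e$ is thus at most
$$
C\mathcal M_c^2\int_{B_*/v_c^2}^\infty x^{-11/2}\,dx\le C\mathcal M_c^{11/7}.
$$
For $\mathcal M_c\ge1/\epsilon$, this is smaller than $\kappa\mathcal M_c^2/\ln\mathcal M_c$. By (B8), the condition $e\le1/2$ is never violated, and (10) follows. This proves Result 2.

### 4. Finite Mach number

Let $I=1$, $q\ge5$, $\mathcal M\ge10$, $\zeta\le1$ and $\nu=1$. The strip (12) is $0\le d\le\sigma/2$, so $0.95\le y\le1$. In the strip $F>0$, so $\mathcal M$ increases.

From $w^2\le d^2+\theta^2$,
$$
P\ge\frac{1}{R^2\sqrt{\pi^2+R^2}}\ge0.254\,\mathcal M^2 .
$$
An integration by parts, followed by $\cos^2\psi\le\cos\psi$, gives
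$$
L=\frac{4}{\pi(R^2+4y)}\int_0^{\pi/2}\frac{\cos^2\psi\,d\psi}{\sqrt{R^2+4y\sin^2\psi}}
\le\frac{\operatorname{arsinh}2\mathcal M}{2\pi y^{3/2}}\le0.064\,\mathcal M .
$$
Since $d/\sigma=(x_2v_0-V)/c_s$,
$$
\sigma\,(d/\sigma)'=F-qA+\zeta=-(q-1)\,dP+(q+y)L+\zeta+\Sigma .
$$
The secondary contributes $0<\Sigma\le(1+1/q)(q-1)^{-3}<0.02$. The right side is positive at $d=0$. At $d=\sigma/2$ it is at most $-(0.063q-0.191)\mathcal M+1.02<0$. The strip is therefore invariant.

To linear order in $e$, friction gives $e'/e=F-\partial_\nu F$. Put $\ell=y(1-\cos\theta)$. The Cauchy–Schwarz inequality gives $(d+\ell)^2/(R^2+2\ell)\le d^2/R^2+\ell/2$, and $d^2/R^2\le1/5$. Thus
$$
\partial_\nu\mathcal F=\oint\frac{d\theta}{2\pi}\,p\left[1-\frac{3(d+\ell)^2}{R^2+2\ell}\right]\ge\frac25P-\frac32L .
$$
The secondary adds at most $3(q-1)^{-3}<0.05$ to $e'/e$. Therefore
$$
e'/e\le-0.35P+2.5L+0.05\le-0.07\,\mathcal M^2 .
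$$

## Appendix C: Capture into the locked state

For $\sigma=0$ and $y<\nu$, we have $\mathcal F=-\partial_\nu\Phi$ and $\mathcal A=\partial_y\Phi$, where $\Phi$ is the potential of a ring:
$$
\Phi=\oint\frac{d\theta}{2\pi w}=\sum_{n\ge0}k_n\frac{y^{2n}}{\nu^{2n+1}},\qquad k_n=\left[4^{-n}\binom{2n}{n}\right]^2 .
$$
Put $\mu_n=1+q^{-2n-3}$ and $D_n=(2n+1)k_n\mu_ny^{2n}$. At $e=\sigma=\zeta=0$, Eqs. (8) become
$$
\frac{v_0'}{v_0}=\sum_nD_n,\qquad \frac{e'}{e}=\sum_n(2n+3)D_n,\qquad
\frac{y'}{y}=\sum_n\left(q\,\frac{2n+1}{2n+2}\,\frac{\mu_{n+1}}{\mu_n}-1\right)D_n .
$$
The sequence $\mu_n$ is log-convex, so the last coefficient increases with $n$. Its value at $n=0$ is $g/2-1$. For $q>q_1$, the drift therefore grows throughout $0<y<1$.

Take $\epsilon$ from Result 2. If $y_0\ge1-\epsilon$, then (14) already implies (9) for $\epsilon_*\le\epsilon$. Otherwise consider the region $y\le1-\epsilon$ and $e,\sigma,\zeta\le\epsilon_1$, with $\epsilon_1\ll\epsilon$. There $w\ge\epsilon/2$, so the three logarithmic rates are smooth in $(e,y,\sigma^2,\zeta)$ and even in $e$ and $y$. With $N=\ln[v_0/v_0(0)]$,
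$$
\frac{d\ln y}{dN}=\frac g2-1+O(\Delta),\qquad \frac{d\ln e}{dN}=3+O(\Delta),\qquad \Delta=y^2+e^2+\sigma^2+\zeta .
$$
For small $\epsilon_1$, the series also show that these two slopes exceed $(g-2)/4$ and $2$, respectively.

Each term of $\Delta$ is thus bounded and varies monotonically, at least exponentially fast in $N$. Hence $\int\Delta\,dN\le C$, and within the region
$$
y\asymp y_0\left(\frac{a_0}{a}\right)^{(g-2)/4},\qquad e\asymp e_0\left(\frac{a_0}{a}\right)^{3/2}.
$$
Since $y<1$, we have $a\ge a_L/C$. By (14), it follows that $e\le C\epsilon_*$, $\zeta\le C\epsilon_*^{11/2}$ and $\sigma\le\epsilon_*$. For small $\epsilon_*$, all three stay below $\epsilon_1$. The solution must therefore leave the region through $y=1-\epsilon$, at $a\asymp a_L$, where (9) holds. This proves Result 3.
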